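\documentclass[12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\overline{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{\textsc{Partial Bayesian Updating Is Approximately Optimal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Every consequentialist rule for updating a set of priors is sometimes dynamically inconsistent. I ask which rule is least so, measuring inconsistency by the largest ex-ante welfare loss it can cause. For every set of priors and every event, \textbf{partial Bayesian updating} (PB) with threshold one half loses at most six times the unavoidable minimum, and any rule with a guarantee of this kind must stay close to PB. Full Bayesian, maximum likelihood and relative maximum likelihood updating have no finite guarantee. With $n$ possible signals and a set of priors of rank $k$, the best guarantee of any rule that depends only on the realized event is of order $\min\{n,k\}$, and PB attains it. The unavoidable loss itself equals, up to universal constants, the distance from the set of priors to the nearest rectangular set.

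\bigskip
\noindent\textbf{Keywords:} Ambiguity Aversion, Dynamic Consistency, Partial Bayesian Updating, Rectangularity, Approximate Optimality

\section{Introduction}

An agent with maxmin expected utility (MEU) preferences ranks acts by their lowest expected utility over a set of priors (Gilboa and Schmeidler, 1989). When information arrives she must revise this set, and here she meets a well-known obstacle. If her new ranking depends only on payoffs in the observed event (consequentialism), she may abandon the plan she preferred at the outset (Epstein and Le Breton, 1993; Ghirardato, 2002). Because every candidate rule fails the test of dynamic consistency, the rules have been told apart by other axioms. I ask instead \emph{by how much} each rule fails. This question turns out to select a rule.

Consider Nora, who manages a fund and has three advisers. There will be either a boom (state $0$) or one of three kinds of recession (states $1,2,3$). The first adviser is sure of recession $1$. The second gives probability $0.99$ to recession $2$ and the rest to the boom. The third gives probability $0.99$ to the boom and the rest to recession $3$. Payoffs lie between zero and one, and the boom pays one. Nora learns that there is a recession, and must then choose an investment.

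Under full Bayesian updating (FB), she conditions every forecast and acts on the worst of them. The third adviser has been all but refuted, yet she now treats recession $3$ as if it were certain. She gives up a bet that pays one in states $1$ and $2$ for any positive sure amount. Ex ante, the plan that takes the bet is worth $0.99$, while the plan she follows may be worth almost nothing. Under maximum likelihood updating (ML), she keeps only the first adviser. She then gives up any sure amount below one for a bet that pays nothing in state $2$, and again almost everything is lost.

Kovach (2024) axiomatizes a third procedure, partial Bayesian updating (PB), a version of which appears in Epstein and Schneider (2007). The agent updates the priors whose likelihood is at least a fraction $\rho$ of the highest likelihood. With $\rho=\frac12$, Nora loses at most $0.12$, whatever investments she is offered.

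I show that this is a general phenomenon. The \textbf{loss} of a conditional preference is the largest amount of ex-ante utility that the agent can forgo by following it. The \textbf{unavoidable loss} is the smallest loss of any consequentialist way of choosing. The benchmark is demanding: it may be tailored to the set of priors and to the information structure, and it need not be maxmin, monotone or even transitive. There are three main results.

First, for every set of priors and every event, the loss of PB is at most $\frac{1+\rho}{\rho(1-\rho)}$ times the unavoidable loss (Theorem \ref{t:event}). Moreover, up to constants, the loss of \emph{any} conditional utility is the unavoidable loss plus its likelihood-weighted distance from PB. For FB and ML the ratio is unbounded, as it is for the relative maximum likelihood rule of Cheng (2022), even with the best choice of its parameter. Kovach regards the preference reversals of PB as a cost of making inferences about priors. In terms of welfare the relation is the reverse: partial inference is what keeps the cost of reversals near its minimum.

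Second, I determine the unavoidable loss for an arbitrary information structure. Epstein and Schneider (2003) show that dynamic consistency of MEU preferences corresponds to rectangularity of the set of priors. Theorem \ref{t:rect} is a quantitative version. The unavoidable loss lies between $\frac1{24}$ and $2$ times the distance to the nearest rectangular set, however many states and signals there are. It is attained within a universal factor by an MEU agent who keeps a selection of the Bayesian posteriors.

Third, I find the best possible guarantee among rules that, like FB, ML and PB, depend on the realized event and not on what else could have been observed. With $n$ signals and a set of priors of rank $k$, it is of order $\min\{n,k\}$, and PB attains it (Theorem \ref{t:many}). For an agent with a fixed panel of advisers, or a fixed finite set of statistical models, PB is therefore within a fixed factor of optimal for all experiments at once.

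Section \ref{s:model} presents the model, Section \ref{s:event} treats a single event, and Section \ref{s:structures} treats information structures. Proofs are in the appendix.

\subsection{Related literature}

Axiomatic foundations are due to Gilboa and Schmeidler (1993) for ML, Pires (2002) for FB, Kovach (2024) for PB and Cheng (2022) for relative maximum likelihood. Hill (2022) gives a more general model based on confidence in beliefs. These papers describe the behavior that each rule entails. They do not rank the rules by welfare.

Dynamic inconsistency is a central objection to ambiguity models (Al-Najjar and Weinstein, 2009). The usual responses are to restrict beliefs and information (Epstein and Schneider, 2003), to give up consequentialism (Hanany and Klibanoff, 2007), or to let the agent anticipate her reversals (Siniscalchi, 2011). Gr\"unwald and Halpern (2011) ask when conditioning is exactly optimal ex ante, and Lim and Park (2026) study the interim credibility of minimax statistical rules. I keep consequentialism, leave the priors unrestricted, and minimize the damage.

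The closest quantitative work that I know is Iancu, Petrik and Subramanian (2015). They bound a coherent risk measure multiplicatively by time-consistent ones, and show that the rectangular hull gives the tightest upper bound. They do not compare updating rules with the best consequentialist behavior, which is the source of the difficulty here. Theorem \ref{t:rect} is an ``almost implies near'' result in the sense of Chambers and Echenique (2025). Measuring time inconsistency by a worst-case ratio recalls the analysis of present bias in Kleinberg and Oren (2014). My proofs borrow three standard devices: the variational principle of Ekeland (1974), barycentric spanners (Awerbuch and Kleinberg, 2008), and the extreme-point argument for the widths of a box (see Pinkus, 1985). Each is proved where it is used.

\section{Model and notation}\label{s:model}

The state space $S$ is finite. I identify acts with their utility profiles and normalize the range of utility to the unit interval, so the set of acts is $\F=[0,1]^S$. A number $x$ also denotes a constant act, and $fAh$ equals $f$ on $A$ and $h$ elsewhere. The ex-ante utility is
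\[U(f)=\min_{p\in\C}p\cdot f,\]
where $\C\subseteq\Delta(S)$ is nonempty, closed and convex. The \textbf{rank} of $\C$ is the dimension of its linear span. I write $d(p,q)=\frac12\|p-q\|_1$ for the total variation distance and $d_H$ for the associated Hausdorff distance.

Let $\om_A=\max_{p\in\C}p(A)$. Throughout, events are assumed to satisfy $\om_A>0$. The Bayesian update of $p$ is $p_A$.

\begin{definition}
A \textbf{conditional preference} at $A$ is a complete binary relation $\succsim_A$ on $[0,1]^A$. I write $f\succsim_A g$ when the restrictions of $f$ and $g$ to $A$ are so ranked.
\end{definition}

Consequentialism is built into this definition, and nothing else is. Any deterministic way of choosing from pairs that ignores payoffs outside $A$ defines such a relation. In particular, a nonempty, closed, convex set $D\subseteq\Delta(A)$ defines the conditional preference represented by $\min_{q\in D}q\cdot f$. The rules of interest use the following sets.
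\begin{itemize}
\item FB: $\C_A^{FB}$ is the closure of $\{p_A\mid p\in\C,\ p(A)>0\}$.
\item PB with threshold $\rho\in(0,1]$: $\C_A^\rho=\{p_A\mid p\in\C,\ p(A)\ge\rho\,\om_A\}$. The case $\rho=1$ is ML.
\item Relative maximum likelihood (RML) with weight $\gamma\in[0,1]$: apply FB to $(1-\gamma)\C+\gamma\{p\in\C\mid p(A)=\om_A\}$.
\end{itemize}
When $p(A)=0$, the symbol $p_A$ stands for an arbitrary element of $\C_A^{FB}$.

An \textbf{information structure} is a family $\Pi=\{A_1,\dots,A_n\}$ of disjoint events. If $A_i$ occurs, the agent learns this and makes a choice. The events need not cover $S$. Outside their union she has no choice to make.

\begin{definition}
The \textbf{loss} of conditional preferences $(\succsim_{A_i})_i$ on $\Pi$ is
\[L(\Pi)=\sup\Big\{U(g)-U(f)\ \Big|\ f,g\in\F,\ f\succsim_{A_i}g\text{ for all }i,\ f=g\text{ outside }\textstyle\bigcup_iA_i\Big\}.\]
The \textbf{unavoidable loss} $L^*(\Pi)$ is the infimum of $L(\Pi)$ over all profiles of conditional preferences.
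\end{definition}

Suppose the agent faces a menu at each $A_i$ and picks a most preferred element. If $f$ is the resulting plan and $g$ is the best plan under commitment, then $U(g)-U(f)\le L(\Pi)$. Two-element menus come arbitrarily close to this bound. So $L(\Pi)$ is the worst-case value of commitment.

I write $L^\rho(\Pi)$ for the loss of PB, and $L(A)$ for $L(\{A\})$. Note that $L(A)=0$ says that $f\succsim_Ag$ implies $U(fAh)\ge U(gAh)$ for every $h$, which is the usual requirement of dynamic consistency. For one event, the unavoidable loss is the size of the largest violation of the sure-thing principle.

\begin{lemma}\label{l:stp}
$\displaystyle L^*(A)=\sup_{f,g,h,h'\in\F}\min\big\{U(fAh)-U(gAh),\ U(gAh')-U(fAh')\big\}.$
\end{lemma}

\begin{example}\label{e:nora}
Let $S=\{0,1,2,3\}$, $A=\{1,2,3\}$ and $\varepsilon\in(0,1)$. Write $e_s$ for the point mass at $s$, and let $\C=\conv\{\pi_1,\pi_2,\pi_3\}$, where
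\[\pi_1=e_1,\qquad \pi_2=(1-\varepsilon)e_2+\varepsilon e_0,\qquad \pi_3=\varepsilon e_3+(1-\varepsilon)e_0.\]
Nora's problem has $\varepsilon=0.01$. Since $U(f)$ is within $\varepsilon$ of $\min\{f(0),f(1),f(2)\}$, the conditional utility $\min\{f(1),f(2)\}$ has loss at most $2\varepsilon$. Hence $L^*(A)\le2\varepsilon$.
\end{example}

\section{Welfare foundations}\label{s:event}

For $\rho\in(0,1)$, let
\[V^\rho(f)=\min_{q\in\C_A^\rho}q\cdot f\qquad\text{and}\qquad K_\rho=\frac{1+\rho}{\rho(1-\rho)}.\]
Then $K_{1/2}=6$. The smallest value of $K_\rho$ is $3+2\sqrt2$, at $\rho=\sqrt2-1$.

\begin{theorem}\label{t:event}
For every set of priors $\C$, every event $A$ and every $\rho\in(0,1)$:
\begin{itemize}
\item[(i)] $L^\rho(A)\le K_\rho\,L^*(A)$.
\item[(ii)] Let $\succsim_A$ be represented by any $V:[0,1]^A\to[0,1]$ with $V(x)=x$ for constants, and let $\eta=\om_A\sup_f|V(f)-V^\rho(f)|$. Then
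\[\frac{L^*(A)+\eta}{K_\rho+2}\ \le\ L(A)\ \le\ K_\rho\big(L^*(A)+\eta\big).\]
\end{itemize}
\end{theorem}

Part (i) says that a single threshold, chosen with no knowledge of $\C$ or $A$, is nearly as good as the best conditional preference designed for them. Part (ii) is a converse. A rule has loss within a constant factor of $L^*(A)$ if and only if $\eta$ is within a constant factor of $L^*(A)$. When $V$ is MEU with posterior set $D$, we have $\eta=\om_A\,d_H(D,\C_A^\rho)$. In this sense PB is essentially the only approximately optimal rule.

The proof turns each mistake of PB into a violation of the sure-thing principle of comparable size. Suppose PB undervalues an act. The prior responsible has likelihood at least $\rho\,\om_A$, so it also governs some ex-ante comparison with sizable stakes, and there the pessimism is justified. Suppose instead that PB overvalues an act. The prior that it ignores has likelihood below $\rho\,\om_A$, so that prior becomes irrelevant ex ante when the payoff outside $A$ is high enough, and there the optimism is justified. The first argument needs $\rho>0$ and the second needs $\rho<1$.

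\subsection{Comparison to FB, ML and RML}

Both restrictions are necessary, and one family of examples shows it.

\begin{proposition}\label{p:fail}
In Example \ref{e:nora}, where $L^*(A)\le2\varepsilon$, the following hold.
\begin{itemize}
\item[(i)] FB and ML each have loss at least $1-\varepsilon$.
\item[(ii)] If $\varepsilon\le0.01$, then RML has loss at least $\sqrt\varepsilon/2$ for every $\gamma\in[0,1]$.
\item[(iii)] If $\varepsilon=\rho$, then $L^\rho(A)\ge1-\rho$. If $\varepsilon=2(1-\rho)$, then $L^\rho(A)\ge\rho-\frac12$.
\end{itemize}
\end{proposition}

As $\varepsilon\to0$, the losses of FB and ML approach the entire range of utility while the unavoidable loss vanishes. RML also lies between FB and ML, but this does not save it. Because it contracts toward the exact maximizer of the likelihood, it cannot discount the third adviser without also discounting the second. Part (iii) shows that $K_\rho$ has the right order both as $\rho\to0$ and as $\rho\to1$.

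\section{Information structures}\label{s:structures}

With several events, the errors made at each of them can add up or cancel. I first determine the unavoidable loss, and then ask how much of it simple rules can achieve.

\subsection{The distance to rectangularity}

Fix $\Pi=\{A_1,\dots,A_n\}$. For $p\in\Delta(S)$ and $q=(q_i)_i$ with $q_i\in\Delta(A_i)$, let $p\otimes q$ be the probability that equals $p(A_i)q_i$ on each $A_i$ and equals $p$ elsewhere. For a profile $D=(D_i)_i$ of posterior sets, let $\C\otimes D=\{p\otimes q\mid p\in\C,\ q_i\in D_i\}$. This set is closed and convex.

A set of priors $\C'$ is \textbf{rectangular} if $\C'=\C'\otimes D$ for some $D$. Let $r(\Pi)$ be the infimum of $d_H(\C,\C')$ over rectangular sets $\C'$.

Posterior sets can err by leaving out relevant beliefs or by admitting irrelevant ones. These two errors are measured by
\[a(D)=\max_{p\in\C}\sum_ip(A_i)\,d(p_{A_i},D_i)\qquad\text{and}\qquad b(D)=\max_{p'\in\C\otimes D}d(p',\C).\]
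Let $V^Df$ be the act that equals $\min_{q_i\in D_i}q_i\cdot f$ on each $A_i$ and equals $f$ elsewhere.

\begin{lemma}\label{l:ab}
For every $f\in\F$, $-b(D)\le U(V^Df)-U(f)\le a(D)$. The loss of $D$ on $\Pi$ is at most $a(D)+b(D)$, and $r(\Pi)\le\max\{a(D),b(D)\}$.
\end{lemma}

\begin{theorem}\label{t:rect}
For every set of priors $\C$ and every information structure $\Pi$:
\begin{itemize}
\item[(i)] There are posterior sets $D_i\subseteq\C_{A_i}^{FB}$ with $a(D)\le24L^*(\Pi)$ and $b(D)\le20L^*(\Pi)$. Their loss is at most $44L^*(\Pi)$.
\item[(ii)] $\frac1{24}\,r(\Pi)\le L^*(\Pi)\le2\,r(\Pi)$.
\end{itemize}
\end{theorem}

The constants do not depend on the number of states, the number of events, or their probabilities. Part (ii) shows that the rectangularity theorem is robust: if any consequentialist behavior at all is nearly dynamically consistent, then the priors are nearly rectangular. Part (i) shows that leaving the MEU model after updating, or using posteriors that Bayes' rule does not supply, gains at most a constant factor. It also gives a rule with this guarantee, namely to choose the sets $D_i\subseteq\C_{A_i}^{FB}$ that minimize $a(D)+b(D)$.

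The difficulty is that the optimal conditional preferences have no structure, and approximating them one event at a time would cost a factor of $n$. The proof first averages over utility levels to extract a penalty function on the posteriors at each event. It then converts the penalties into sets, in such a way that the errors remain controlled in the aggregate.

\subsection{Event-based rules}

The sets in Theorem \ref{t:rect} depend on all of $\Pi$. Call a rule \textbf{event-based} if it assigns to each $\C$ a family $\{\succsim_A\}_A$ that does not depend on the information structure in which $A$ is observed. This is the primitive in Kovach (2024), and FB, ML, PB and RML are all of this kind. PB is optimal in this class up to a constant factor.

\begin{theorem}\label{t:many}
\leavevmode
\begin{itemize}
\item[(i)] If $\Pi$ has $n$ events and $\C$ has rank $k$, then for every $\rho\in(0,1)$,
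\[L^\rho(\Pi)\le K_\rho\min\{n,209k\}\,L^*(\Pi).\]
\item[(ii)] For every $N\ge3$ there is a set of priors of rank $2N$ with the following property. For every family $\{\succsim_A\}_A$ of conditional preferences, some information structure $\Pi$ with $N$ events has
\[L^*(\Pi)\le\frac1N\qquad\text{and}\qquad L(\Pi)\ge\frac12-\frac1N.\]
\end{itemize}
Hence, over problems with at most $n$ events and rank at most $k$, the best ratio $L/L^*$ that an event-based rule can guarantee is of order $\min\{n,k\}$.
\end{theorem}

A panel of $k$ advisers generates a set of rank at most $k$. So does an arbitrary set of priors over $k$ parameter values, combined with a known likelihood. In these cases the guarantee in (i) holds for every experiment and every sample size. By contrast, Proposition \ref{p:fail} shows that FB, ML and RML have no guarantee even for $n=1$ and $k=3$.

Together, Theorems \ref{t:rect} and \ref{t:many} measure the value of knowing what else could have been observed: it reduces a factor of order $\min\{n,k\}$ to a constant. This gives a welfare reason to study rules that depend on the whole partition, such as the proxy rule of Gul and Pesendorfer (2018).

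\subsection{Many periods}

Theorem \ref{t:rect} can be applied date by date.

\begin{corollary}\label{c:dyn}
Let $\Pi_1,\dots,\Pi_T$ be partitions of $S$, each refining the one before, and let $\sigma=\sum_tL^*(\Pi_t)$. There are profiles $D^t$ of posterior sets on $\Pi_t$ such that the recursive multiple-priors utility $W=U\circ V^{D^1}\circ\dots\circ V^{D^T}$ satisfies $-20\sigma\le W-U\le24\sigma$ on $\F$. A maximizer of $W$ on any set of acts falls short of the best value of $U$ on that set by at most $44\sigma$.
\end{corollary}

An agent with utility $W$ is dynamically consistent, so she can find her plan by backward induction. Every consequentialist agent has a worst-case loss of at least $\max_tL^*(\Pi_t)$, already in problems with one decision date. The recursive agent is therefore within a factor $44T$ of optimal.

\section{Conclusion}

Dynamic consistency, read as a matter of degree, does discriminate between updating rules. It rejects keeping every prior and it rejects keeping only the likeliest ones. It favors a likelihood ratio test with an interior threshold, and it says that the exact value of the threshold matters little. The loss that remains is essentially the distance to rectangularity, and no consequentialist rule can remove it.

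I have not tried to optimize the constants in Theorems \ref{t:rect} and \ref{t:many}. I also do not know whether the factor $T$ that follows from Corollary \ref{c:dyn} can be removed when the benchmark is the best loss over all decision trees. Finally, the loss is defined for any ex-ante utility, so the same question can be put to other models of ambiguity.

\appendix
\section{Proofs}

The following facts are used throughout.
\begin{itemize}
\item $U$ is continuous and monotone, $U(\lambda f+x)=\lambda U(f)+x$ for $\lambda\ge0$, and $U(g)-U(f)\le\max_{p\in\C}p\cdot(g-f)$.
\item For constants $x\le y$ in $[0,1]$,
\begin{equation}\label{slope}
0\le U(yAh)-U(xAh)\le\om_A(y-x)\qquad\text{and}\qquad U(xA1)=1-\om_A(1-x).
\end{equation}
\item Since $d(p,p')=\max_{f\in\F}(p-p')\cdot f$, the minimax theorem gives
\begin{equation}\label{dual}
d(p',\C)=\max_{f\in\F}\,[U(f)-p'\cdot f].
\end{equation}
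Hence the Hausdorff distance between two sets of priors is the largest difference between their MEU functionals on $\F$.
\item Complete relations are reflexive, so $L(A_i)\le L(\Pi)$. Changing $f$ to $g$ one event at a time gives $L(\Pi)\le\sum_iL(A_i)$. In particular, $L^*(A_i)\le L^*(\Pi)$.
\end{itemize}

\subsection{Proof of Lemma \ref{l:stp}}

\begin{proof}
Let $G(f,g)=\max_h[U(fAh)-U(gAh)]$, so that $L(A)=\sup\{G(g,f)\mid f\succsim_Ag\}$. By completeness, $L(A)\ge\min\{G(f,g),G(g,f)\}$ for every pair. The complete relation defined by $f\succsim_Ag\iff G(g,f)\le G(f,g)$ attains the supremum of these minima.
\end{proof}

\subsection{Proof of Theorem \ref{t:event}}

\begin{proof}
Write $m=\om_A$ and $\ell=L^*(A)$. Call $p\in\C$ \emph{retained} if $p(A)\ge\rho m$. Fix $f,h\in\F$ and let $x=V^\rho(f)$.

\textbf{Step 1:} I show that
\begin{equation}\label{under}
U(fAh)-U(xAh)\le\frac{1+\rho}{\rho}\,\ell.
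\end{equation}
Call the left side $\theta$ and suppose $\theta>0$. Since $f\le1$, \eqref{slope} gives $\theta\le m(1-x)$. So $z=x+\frac{\theta}{(1+\rho)m}$ lies in $[0,1]$. By \eqref{slope},
\[U(fAh)-U(zAh)\ge\theta-\frac{\theta}{1+\rho}=\frac{\rho\theta}{1+\rho}.\]
Now take a retained $p$ with $p_A\cdot f=x$. Then
\[U(zAz)-U(fAz)\ge z-p\cdot(fAz)=p(A)(z-x)\ge\frac{\rho\theta}{1+\rho}.\]
Lemma \ref{l:stp} gives $\ell\ge\rho\theta/(1+\rho)$, which is \eqref{under}.

\textbf{Step 2:} I show that
\begin{equation}\label{over}
U(xAh)-U(fAh)\le\frac{1+\rho}{1-\rho}\,\ell.
\end{equation}
Again call the left side $\theta$ and suppose $\theta>0$. Let $p\in\C$ attain $U(fAh)$. Then $\theta\le p(A)(x-p_A\cdot f)$. In particular $p_A\cdot f<x$, so $p$ is not retained, and $\theta\le mx$. Put
\[\lambda=1-\rho,\qquad f'=\lambda f,\qquad z=\lambda\Big(x-\frac{\theta}{(1+\rho)m}\Big)\in[0,1].\]
Using $p(A)<\rho m$,
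\[U(zAz)-U(f'Az)\ge p(A)(z-\lambda\,p_A\cdot f)\ge\lambda\Big(\theta-\frac{\rho\theta}{1+\rho}\Big)=\frac{\lambda\theta}{1+\rho}.\]
Next, every $p'\in\C$ satisfies
\[1-p'\cdot(f'A1)=p'(A)(1-\lambda\,p'_A\cdot f)\le m(1-\lambda x).\]
If $p'$ is retained, this holds because $p'_A\cdot f\ge x$. If not, it holds because $p'(A)<\rho m=m(1-\lambda)\le m(1-\lambda x)$. Thus $U(f'A1)\ge1-m(1-\lambda x)$, and by \eqref{slope},
\[U(f'A1)-U(zA1)\ge m(\lambda x-z)=\frac{\lambda\theta}{1+\rho}.\]
Lemma \ref{l:stp} gives \eqref{over}.

\textbf{Step 3:} Let $V$ and $\eta$ be as in (ii), and suppose $V(f)\ge V(g)$. Then $x=V^\rho(f)$ and $y=V^\rho(g)$ satisfy $m(y-x)\le2\eta$. Write $U(gAh)-U(fAh)$ as
\[[U(gAh)-U(yAh)]+[U(yAh)-U(xAh)]+[U(xAh)-U(fAh)].\]
By \eqref{under}, \eqref{slope} and \eqref{over}, this is at most $K_\rho\ell+2\eta$. Taking $V=V^\rho$ proves (i). Since $K_\rho\ge2$, the upper bound in (ii) follows too.

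For the lower bound, $f\sim_AV(f)$ implies $|U(fA1)-U(V(f)A1)|\le L(A)$. The same holds for $V^\rho$, with $L^\rho(A)$ in place of $L(A)$. By \eqref{slope}, $\eta\le L(A)+L^\rho(A)\le L(A)+K_\rho\ell$. As $\ell\le L(A)$, we get $\ell+\eta\le(K_\rho+2)L(A)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:fail}}

\begin{proof}
Here $\om_A=1$, and $\pi_1$ is the only prior with this likelihood. For any posterior set $D$, I use two observations.
\begin{itemize}
\item[(a)] If $q(3)\ge\theta$ for some $q\in D$, the loss is at least $\theta-\varepsilon$. Indeed, $1-\theta\succsim_A\one_{\{1,2\}}$, while $U(\one_{\{1,2\}}A1)=1-\varepsilon$ and $U((1-\theta)A1)=1-\theta$.
\item[(b)] If $q(2)\le1-\theta$ for all $q\in D$, the loss is at least $\theta(1-\varepsilon)$. Indeed, $\one_{\{1,3\}}\succsim_A\theta$, while $U(\theta)=\theta$ and $U(\one_{\{1,3\}}A\theta)\le\varepsilon\theta$, by evaluating at $\pi_2$.
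\end{itemize}
FB satisfies (a) with $\theta=1$, and ML satisfies (b) with $\theta=1$. This proves (i).

Every RML posterior puts weight at least $\gamma$ on state $1$, so (b) holds with $\theta=\gamma$. This proves (ii) when $\gamma\ge\sqrt\varepsilon$. When $\gamma\le\sqrt\varepsilon$, the update of $\gamma\pi_1+(1-\gamma)\pi_3$ gives state $3$ probability
\[\frac{\varepsilon(1-\gamma)}{\gamma+\varepsilon(1-\gamma)}\ge\frac{\varepsilon(1-\sqrt\varepsilon)}{\sqrt\varepsilon+\varepsilon}\ge\frac9{11}\sqrt\varepsilon.\]
Since $\varepsilon\le\sqrt\varepsilon/10$, (a) completes (ii).

If $\varepsilon=\rho$, then PB retains $\pi_3$, and (a) holds with $\theta=1$. If $\varepsilon=2(1-\rho)$, a retained prior has $p(0)\le\varepsilon/2$, so it puts weight at most $\frac12$ on $\pi_2$. Its posterior on state $2$ is then at most $\frac{1-\varepsilon}{2-\varepsilon}\le\frac12$. So (b) holds with $\theta=\frac12$, which proves (iii).
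\end{proof}

\subsection{Proof of Lemma \ref{l:ab}}

\begin{proof}
Note that $U(V^Df)=\min_{p'\in\C\otimes D}p'\cdot f$. Every point of $\C\otimes D$ is within $b(D)$ of $\C$. Since $d(p,p\otimes q)=\sum_ip(A_i)d(p_{A_i},q_i)$, every point of $\C$ is within $a(D)$ of $\C\otimes D$. This gives the two inequalities. It also gives the bound on $r(\Pi)$, because $\C\otimes D$ is rectangular. Finally, for any pair $f,g$ in the definition of the loss we have $V^Df\ge V^Dg$. Hence $U(g)\le U(V^Dg)+b(D)\le U(V^Df)+b(D)\le U(f)+a(D)+b(D)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:rect}}

\begin{proof}
Take any conditional preferences $\succsim_i$ on the events $A_i$, and let $\ell$ be their loss on $\Pi$. Write $p_i$ for $p_{A_i}$ and $F_i$ for $\C^{FB}_{A_i}$.

\textbf{Step 1 (certainty equivalents):} For $g\in[0,1]^{A_i}$, define
\[V_i(g)=\inf\{c\in[0,1]\mid c\succsim_ig'\text{ for some }g'\in[0,1]^{A_i}\text{ with }g'\ge g\}.\]
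The set contains $c=1$, and $V_i$ is nondecreasing. By completeness,
\begin{equation}\label{accept}
0\le c<V_i(g)\implies g\succsim_ic.
\end{equation}
For $g\in\F$, let $Vg$ equal $V_i(g)$ on each $A_i$ and equal $g$ elsewhere. I claim that
\begin{equation}\label{upper}
U(g)\le U(Vg)+\ell.
\end{equation}
For each $i$, choose $c_i$ close to $V_i(g)$ and $g_i'\ge g$ on $A_i$ with $c_i\succsim_ig_i'$. Extend $(c_i)_i$ and $(g_i')_i$ by $g$ outside $\bigcup_iA_i$, obtaining acts $\hat c$ and $g'$. Then $U(g)\le U(g')\le U(\hat c)+\ell$. Letting $c_i\to V_i(g)$ gives \eqref{upper}.

\textbf{Step 2 (penalties):} I construct continuous functions $\varphi_i:\Delta(A_i)\to\R_+$ such that, for all $p\in\C$ and all $q=(q_i)_i$,
\begin{align}
\sum_ip(A_i)\varphi_i(p_i)&\le4\ell,\label{budget}\\
d(p\otimes q,\C)&\le\sum_ip(A_i)\varphi_i(q_i)+2\ell.\label{cover}
\end{align}
For $c\in[0,1]$, let $G_i^c$ consist of the constant $c$ and all $g\in[0,1]^{A_i}$ with $V_i(g)>c$. Define
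\[\psi_i^c(q_i)=\sup_{g\in G_i^c}(c-q_i\cdot g)\in[0,1]\qquad\text{and}\qquad\varphi_i(q_i)=4\int_0^1\psi_i^c(q_i)\,dc.\]
The integrand is measurable because $\inf\{q_i\cdot g\mid V_i(g)>c\}$ is monotone in $c$. Each $\psi_i^c$ is $1$-Lipschitz for $d$, so $\varphi_i$ is continuous.

Fix $c$, pick any $g_i\in G_i^c$, and let $g$ equal $g_i$ on each $A_i$ and equal $c$ elsewhere. By \eqref{accept} and reflexivity, $g\succsim_ic$ for all $i$. Hence $c-U(g)\le\ell$, so $\sum_ip(A_i)(c-p_i\cdot g_i)\le\ell$ for every $p\in\C$. Taking the supremum over each $g_i$ and integrating over $c$ gives \eqref{budget}.

For \eqref{cover}, fix $f\in\F$ and let $g_x=\frac12f+x$ for $x\in[0,\frac12]$. Consider the plane region
\[R_i=\{(x,c)\mid0\le x\le\tfrac12,\ q_i\cdot g_x<c<V_i(g_x)\}.\]
It is measurable because $V_i(g_x)$ is monotone in $x$. If $(x,c)\in R_i$, then $c\in(0,1)$ and the restriction of $g_x$ to $A_i$ belongs to $G_i^c$. Therefore $0<c-\frac12q_i\cdot f-x\le\psi_i^c(q_i)$. So the section of $R_i$ at height $c$ has length at most $\psi_i^c(q_i)$. Computing the area of $R_i$ in both orders,
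\begin{equation}\label{area}
\int_0^{1/2}\big(V_i(g_x)-q_i\cdot g_x\big)^+dx\le\tfrac14\varphi_i(q_i).
\end{equation}
By \eqref{upper}, $U(g_x)\le p\cdot Vg_x+\ell$. Subtracting $(p\otimes q)\cdot g_x$ from both sides yields
\[\tfrac12\big[U(f)-(p\otimes q)\cdot f\big]\le\sum_ip(A_i)\big(V_i(g_x)-q_i\cdot g_x\big)+\ell.\]
Integrate over $x\in[0,\frac12]$, apply \eqref{area}, and multiply by $4$. Maximizing over $f$ and using \eqref{dual} gives \eqref{cover}.

\textbf{Step 3 (from penalties to sets):} Define
\[E_i=\big\{q_i\in F_i\ \big|\ \varphi_i(q_i)\le\varphi_i(q')+\tfrac16d(q_i,q')\text{ for all }q'\in F_i\big\},\qquad D_i=\conv E_i.\]
The set $E_i$ is closed, so $D_i$ is a compact convex subset of $F_i$.

Given $p\in\C$, let $q_i$ minimize $\varphi_i(\cdot)+\frac16d(\cdot,p_i)$ on $F_i$. By the triangle inequality, $q_i\in E_i$. Comparing with $p_i\in F_i$ gives $d(q_i,p_i)\le6\varphi_i(p_i)$. Thus $D_i$ is nonempty, and \eqref{budget} gives $a(D)\le24\ell$.

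To bound $b(D)$, fix $p\in\C$ and $q_i\in E_i$ for all $i$. Let $t=d(p\otimes q,\C)$, attained at $p'\in\C$. Put $m_i=p(A_i)$, $m_i'=p'(A_i)$ and $w_i=\min\{m_i,m_i'\}$, and let
\[u_i=\sum_{s\in A_i}\big(m_iq_i(s)-p'(s)\big)^+,\qquad v_i=\sum_{s\in A_i}\big(p'(s)-m_iq_i(s)\big)^+.\]
Then $\sum_iu_i\le t$, $\sum_iv_i\le t$ and $m_i-w_i\le u_i$. If $m_i\ge m_i'$, then $w_id(q_i,p_i')=\sum_s(m_i'q_i(s)-p'(s))^+\le u_i$. If $m_i<m_i'$, then $w_id(q_i,p_i')=\sum_s(m_ip_i'(s)-m_iq_i(s))^+\le v_i$. Consequently
\[\sum_i\big[w_id(q_i,p_i')+(m_i-w_i)\big]\le3t.\]
Apply the inequality that defines $E_i$ at $q'=p_i'$ with weight $w_i$, and at $q'=p_i$ with weight $m_i-w_i$. Since $d\le1$,
\[\sum_im_i\varphi_i(q_i)\le\sum_iw_i\varphi_i(p_i')+\sum_i(m_i-w_i)\varphi_i(p_i)+\frac{3t}6\le8\ell+\frac t2,\]
where the last step uses \eqref{budget} for $p'$ and for $p$. Now \eqref{cover} gives $t\le10\ell+t/2$, that is, $t\le20\ell$. The map $q\mapsto d(p\otimes q,\C)$ is convex and $\prod_iD_i=\conv\prod_iE_i$. Hence $b(D)\le20\ell$.

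\textbf{Step 4 (conclusion):} Let $\ell$ tend to $L^*(\Pi)$. The nonempty compact convex subsets of $F_i$ form a compact space under $d_H$, and $a$ and $b$ are continuous in $D$. A limit point of the profiles from Step 3 therefore satisfies the bounds on $a$ and $b$ in (i). Lemma \ref{l:ab} gives the bound on its loss and the first inequality in (ii).

For the second inequality, let $\C'=\C'\otimes D'$ be rectangular, with MEU functional $U'$. Then $U'=U'\circ V^{D'}$. If the posterior sets $D'$ rank $f$ above $g$ at every $A_i$, and $f=g$ elsewhere, then $U'(f)\ge U'(g)$. So $U(g)-U(f)\le2d_H(\C,\C')$.
\end{proof}

\subsection{Proof of Theorem \ref{t:many}}

\begin{proof}
\textbf{Part (i):} Write $\ell=L^*(\Pi)$. By Theorem \ref{t:event},
\[L^\rho(\Pi)\le\sum_iL^\rho(A_i)\le K_\rho\sum_iL^*(A_i).\]
The last sum is at most $n\ell$. It remains to show that it is at most $209k\ell$. Let $D$ be as in Theorem \ref{t:rect}(i).

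\textbf{Step 1 (a spanning set):} Choose $p^1,\dots,p^k\in\C$ to maximize the absolute value of their determinant in the linear span of $\C$. By Cramer's rule, every $p\in\C$ is a linear combination of them with coefficients in $[-1,1]$. Let $\bar p=\frac1k\sum_jp^j\in\C$.

\textbf{Step 2 (few posterior sets are large):} I show that there is $J\subseteq\{1,\dots,n\}$ with $|J|\le k-1$ and
\begin{equation}\label{width}
\sum_{i\notin J}\bar p(A_i)\diam D_i\le80\ell.
\end{equation}
For each $i$, choose $q_i^0,q_i^1\in D_i$ and $B_i\subseteq A_i$ with $q_i^1(B_i)-q_i^0(B_i)=\diam D_i$. Let $Y$ be the subspace of all $y\in\R^n$ for which $\sum_iy_i\,p(B_i)$ is constant over $p\in\C$. The affine dimension of $\C$ is $k-1$, so $Y$ has codimension at most $k-1$.

Let $y$ be an extreme point of $Y\cap[-1,1]^n$, and let $J=\{i\mid|y_i|<1\}$. If $|J|\ge k$, then $Y$ would contain a nonzero vector supported on $J$, and $y$ could be perturbed in both directions. So $|J|\le k-1$.

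The function $\xi=\sum_iy_i\one_{B_i}$ takes values in $[-1,1]$ and has the same expectation under every prior in $\C$. Its expectation under any point of $\C\otimes D$ is within $2b(D)$ of that common value. Set $(q_i^+,q_i^-)=(q_i^1,q_i^0)$ if $y_i\ge0$, and reverse the pair otherwise. Then
\[\sum_i|y_i|\,\bar p(A_i)\diam D_i=(\bar p\otimes q^+)\cdot\xi-(\bar p\otimes q^-)\cdot\xi\le4b(D)\le80\ell,\]
which implies \eqref{width}.

\textbf{Step 3 (summing):} For each $i$, fix $q_i\in D_i$ and define a seminorm on $\R^S$ by
\[\nu_i(p)=\tfrac12\sum_{s\in A_i}|p(s)-p(A_i)q_i(s)|.\]
If $q_i\cdot f\ge q_i\cdot g$, then
\[U(gA_ih)-U(fA_ih)\le\max_{p\in\C}\sum_{s\in A_i}\big(p(s)-p(A_i)q_i(s)\big)\big(g(s)-f(s)\big)\le2\max_{p\in\C}\nu_i(p).\]
So expected utility under $q_i$ has at most this loss at $A_i$. By Step 1,
\[L^*(A_i)\le2\sum_j\nu_i(p^j)\le2\sum_jp^j(A_i)\big[d(p^j_{A_i},D_i)+\diam D_i\big].\]
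Summing over $i\notin J$ and using \eqref{width} gives at most $2k\,a(D)+160k\ell\le208k\ell$. The events in $J$ contribute at most $(k-1)\ell$. This proves (i).

\medskip
\textbf{Part (ii):} Let $S=\{1,\dots,N\}^2\times\{0,1\}$, and let $A_{ij}=\{(i,j,0),(i,j,1)\}$. Let $\alpha_i$ be uniform on $\{(i,j,0)\mid j\le N\}$ and let $\beta_j$ be uniform on $\{(i,j,1)\mid i\le N\}$. The convex hull $\C$ of these $2N$ priors has rank $2N$. Each row $\{A_{ij}\}_j$ and each column $\{A_{ij}\}_i$ is an information structure with $N$ events.

On row $i$, use the posterior that is certain of $(i,j,0)$ at each $A_{ij}$. For any pair $f,g$ in the definition of the loss, $\alpha_{i'}\cdot(g-f)\le0$ for all $i'$, and $\beta_j\cdot(g-f)\le1/N$ for all $j$. So $L^*\le1/N$ on every row. By symmetry, the same holds on every column.

Now fix $\{\succsim_A\}_A$. At each $A_{ij}$, compare the bet that pays one on last coordinate $0$ with the bet that pays one on last coordinate $1$. One of the two is weakly preferred at half or more of the $N^2$ events. Suppose it is the bet on $1$; the other case is symmetric, with columns in place of rows. Then some row $i$ contains at least $N/2$ such events. On these events, let $f$ be the bet on $1$ and let $g$ be the bet on $0$. Let $f=g=1$ everywhere else. Then $U(g)\ge1-1/N$ and $U(f)\le\alpha_i\cdot f\le\frac12$. The loss on row $i$ is at least $\frac12-\frac1N$.\footnote{The example does not rely on zero probabilities. Mixing every prior with the uniform distribution, with weight $\varepsilon$, changes $L^*$ and the loss of any fixed conditional preferences by at most $2\varepsilon$.}

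For the final assertion, take $N=\min\{n,\lfloor k/2\rfloor\}$. If $N\ge3$, part (ii) shows that no event-based rule guarantees a ratio below $(N-2)/2$. If $N<3$, then $\min\{n,k\}\le5$, and it is enough to note that $L\ge L^*$. Part (i) gives the matching upper bound.
\end{proof}

\subsection{Proof of Corollary \ref{c:dyn}}

\begin{proof}
Let $D^t$ be given by Theorem \ref{t:rect}(i) for $\Pi_t$. Given $f\in\F$, set $f_{T+1}=f$ and $f_t=V^{D^t}f_{t+1}$, so that $W(f)=U(f_1)$. By Lemma \ref{l:ab}, $U(f_t)-U(f_{t+1})$ lies between $-20L^*(\Pi_t)$ and $24L^*(\Pi_t)$. Summing over $t$ bounds $W-U$. If $W(f)\ge W(g)$, then $U(g)\le W(g)+20\sigma\le W(f)+20\sigma\le U(f)+44\sigma$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=2em \itemindent=-2em \itemsep=0pt}
\item Al-Najjar, N. I. and J. Weinstein (2009): ``The ambiguity aversion literature: A critical assessment,'' \emph{Economics and Philosophy}, 25.
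\item Awerbuch, B. and R. Kleinberg (2008): ``Online linear optimization and adaptive routing,'' \emph{Journal of Computer and System Sciences}, 74.
\item Chambers, C. P. and F. Echenique (2025): ``Decision theory and the `almost implies near' phenomenon,'' arXiv:2502.07126.
\item Cheng, X. (2022): ``Relative maximum likelihood updating of ambiguous beliefs,'' \emph{Journal of Mathematical Economics}, 99.
\item Ekeland, I. (1974): ``On the variational principle,'' \emph{Journal of Mathematical Analysis and Applications}, 47.
\item Epstein, L. G. and M. Le Breton (1993): ``Dynamically consistent beliefs must be Bayesian,'' \emph{Journal of Economic Theory}, 61.
\item Epstein, L. G. and M. Schneider (2003): ``Recursive multiple-priors,'' \emph{Journal of Economic Theory}, 113.
\item Epstein, L. G. and M. Schneider (2007): ``Learning under ambiguity,'' \emph{Review of Economic Studies}, 74.
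\item Ghirardato, P. (2002): ``Revisiting Savage in a conditional world,'' \emph{Economic Theory}, 20.
\item Gilboa, I. and D. Schmeidler (1989): ``Maxmin expected utility with non-unique prior,'' \emph{Journal of Mathematical Economics}, 18.
\item Gilboa, I. and D. Schmeidler (1993): ``Updating ambiguous beliefs,'' \emph{Journal of Economic Theory}, 59.
\item Gr\"unwald, P. D. and J. Y. Halpern (2011): ``Making decisions using sets of probabilities: Updating, time consistency, and calibration,'' \emph{Journal of Artificial Intelligence Research}, 42.
\item Gul, F. and W. Pesendorfer (2018): ``Evaluating ambiguous random variables and updating by proxy,'' working paper, Princeton University.
\item Hanany, E. and P. Klibanoff (2007): ``Updating preferences with multiple priors,'' \emph{Theoretical Economics}, 2.
\item Hill, B. (2022): ``Updating confidence in beliefs,'' \emph{Journal of Economic Theory}, 199.
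\item Iancu, D. A., M. Petrik and D. Subramanian (2015): ``Tight approximations of dynamic risk measures,'' \emph{Mathematics of Operations Research}, 40.
\item Kleinberg, J. and S. Oren (2014): ``Time-inconsistent planning: A computational problem in behavioral economics,'' \emph{Proceedings of the 15th ACM Conference on Economics and Computation}.
\item Kovach, M. (2024): ``Ambiguity and partial Bayesian updating,'' \emph{Economic Theory}, 78; arXiv:2102.11429.
\item Lim, C. and Y. Park (2026): ``Dynamically consistent statistical decisions,'' arXiv:2607.10519.
\item Pinkus, A. (1985): \emph{$n$-Widths in Approximation Theory}, Springer.
\item Pires, C. P. (2002): ``A rule for updating ambiguous beliefs,'' \emph{Theory and Decision}, 53.
\item Siniscalchi, M. (2011): ``Dynamic choice under ambiguity,'' \emph{Theoretical Economics}, 6.
\end{list}

\end{document}
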